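\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\eff}{\mathsf{eff}}
\newcommand{\drop}{\mathsf{drop}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\flow}{\mathsf{flow}}

\title{A Succinct Parikh Theorem for One-Counter Automata\\ with Disequality Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
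\maketitle

\begin{abstract}
We consider one-counter automata whose updates, equality tests, and disequality tests are written in binary. Chistikov, Leroux, Sinclair-Banks, and Waldburger showed that reachability in this model is in $\mathsf P^{\NP^{\NP}}$, and in $\mathsf{coNP}^{\NP}$ if there are no equality tests. We show how to compute, in polynomial time, an existential Presburger formula that describes all runs between two states by their first counter value, their last counter value, and the number of times they use each transition. Consequently, reachability is $\NP$-complete even under arbitrary existential Presburger constraints on these numbers, and even with any number of additional integer or reversal-bounded counters.

The proof rests on a rearrangement theorem. The transitions of any run can be reordered into a run that either repeats a configuration or consists of polynomially many transitions and powers of simple cycles. The polynomial does not depend on the numbers in the automaton. It follows that reachability is also $\NP$-complete for integer vector addition systems with states, of any dimension, with finitely many forbidden configurations.
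\end{abstract}

\section{Introduction}

Many algorithms for infinite-state systems work by forgetting the order of events. The \emph{Parikh image} of a system records only how often each transition is used in each run. For finite automata and pushdown automata, it is defined by an existential formula of Presburger arithmetic that can be computed in polynomial time~\cite{SSMH04,VSS05}. Such a formula gives much more than a reachability test. One can conjoin it with constraints on the length or cost of a run, or on the values of further counters, and still decide satisfiability in $\NP$~\cite{HL11}.

For one-counter automata (OCA) with numbers in binary, what can be achieved depends on the tests allowed. With equality tests $x=k$, reachability is $\NP$-complete~\cite{HKOW09}. With upper-bound tests $x\le k$, it is $\PSPACE$-complete~\cite{FJ15}, so no such formula can be computed in polynomial time unless $\NP=\PSPACE$.

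This paper is about the intermediate case of \emph{disequality tests} $x\ne k$. They arise in model checking flat Freeze LTL~\cite{DS10,LMOPW18}, and they model the \emph{else} branch of a comparison with a constant. Almagor, Cohen, P\'erez, Shirmohammadi, and Worrell~\cite{ACPSW20} gave a polynomial-time algorithm for coverability with disequality tests, and left the complexity of reachability open. The best published bounds that we know of are those of Chistikov, Leroux, Sinclair-Banks, and Waldburger~\cite{CLSW24}: reachability is in $\mathsf{coNP}^{\NP}$ with disequality tests only, and in $\mathsf P^{\NP^{\NP}}$ with both kinds of tests.

A single disequality test can dictate the order of an entire run. Take one state with the test $x\neq N+1$ and two self-loops, with updates $+1$ and $-N$. Every run from counter value $0$ is a prefix of
\begin{equation}\label{eq:saw}
  (+1)^N(-N)\,(+1)^N(-N)\,(+1)^N(-N)\cdots.
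\end{equation}
So the usual normal form, in which increasing cycles precede decreasing ones, is not available. There is a second difficulty. A witness for reachability may use any convenient run, adding or discarding cycles at will. A description of the Parikh image must account for every multiset of transitions that can be ordered into a run.

\paragraph{Our contributions.}
Our main result is the following.

\begin{theorem}\label{thm:main}
Given an OCA with equality and disequality tests, encoded in binary, and two states $q,q'$, one can compute in polynomial time an existential Presburger formula $\varphi(x,y,\mathbf v)$ that holds if and only if some run from $(q,x)$ to $(q',y)$ uses each transition $t$ exactly $\mathbf v(t)$ times.
\end{theorem}

The theorem and its proof yield three further results.
\begin{enumerate}
\item Reachability is $\NP$-complete, which lowers both bounds of~\cite{CLSW24} to the optimal one. It stays $\NP$-complete under existential Presburger constraints on the run, and with additional integer or reversal-bounded counters (Corollary~\ref{cor:np}).
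\item Every run can be reordered into a short expression with two levels of iteration, the shape seen in~\eqref{eq:saw} (Theorem~\ref{thm:nested}). One level suffices if no reordering repeats a configuration, as is the case for shortest runs. The number of factors is then polynomial in the numbers of states and transitions alone (Theorem~\ref{thm:irreducible}).
\item Reachability is $\NP$-complete for automata with counters in $\ZZ^d$ or $\NN\times\ZZ^{d-1}$ and with equality and disequality tests on the whole counter vector (Corollary~\ref{cor:dim}).
\end{enumerate}

\section{Related Work}

\paragraph{Parikh images.}
For OCA with unary updates, a formula of polynomial size follows from the result for context-free grammars~\cite{VSS05}. For binary updates this route gives exponential size. Atig et al.~\cite{ACHKSZ16} study Parikh images of unary OCA, using runs with few reversals. Bizi\`ere et al.~\cite{BCG26} recently proved that reachability is in $\NP$ for one nonnegative counter \emph{without tests} together with any number of integer counters. They show that linear path schemes suffice in that model. Corollary~\ref{cor:np} extends their upper bound to equality and disequality tests. Our treatment of reversal-bounded counters follows Hague and Lin~\cite{HL11}.

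\paragraph{One-counter automata.}
Haase, Kreutzer, Ouaknine, and Worrell~\cite{HKOW09} obtained their $\NP$ bound using flows. Li, Chen, Wu, and Xia~\cite{LCWX20} turned it into a formula for the reachability relation, without disequality tests. We borrow two ideas from~\cite{HKOW09}: rotating a cycle to its lowest point, and lifting a path by placing it between increasing and decreasing cycles. Lifting was adapted to disequality tests in~\cite{CLSW24}. The fact that a short cycle is blocked at only a few counter values underlies the chains of~\cite{ACPSW20,CLSW24}, and we use it too. We do not use the invariants of~\cite{CLSW24} or the algorithm of~\cite{ACPSW20}.

\paragraph{Avoiding forbidden values.}
Ordering given jumps so as to miss a small set of integers is known as the grasshopper problem; see K\'os~\cite{Kos11}. There, many distinct jump lengths guarantee a solution. Section~\ref{sec:dodge} follows the same intuition, although it uses none of those results.

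\section{OCA with Tests and Their Flows}

An \emph{OCA with equality and disequality tests} is a triple $\A=(Q,\Delta,\tau)$. Here $Q$ is a finite set of states and $\Delta\subseteq Q\times\ZZ\times Q$ is a finite set of transitions. The map $\tau$ assigns to each state one of the constraints \texttt{true}, $x=k$, or $x\ne k$, where $k\in\NN$. This is the model of~\cite{CLSW24}. Several tests at one state, or tests on transitions, can be simulated using extra states. Throughout, $n=|Q|$ and $m=|\Delta|\ge1$.

For a path $\pi$ in the graph of $\A$, we write $\len(\pi)$ for its length and $\eff(\pi)$ for its \emph{effect}, the sum of its updates. Its \emph{drop}, $\drop(\pi)$, is the largest value of $-\eff(\pi')$ over the prefixes $\pi'$ of $\pi$, including the empty one. Its \emph{flow}, $\flow(\pi)\in\NN^\Delta$, counts the occurrences of each transition. A \emph{$q$-cycle} is a path from $q$ to $q$. It is \emph{simple} if it is nonempty and has no other repetition of states. The \emph{rotations} of a cycle $uv$ are the cycles $vu$.

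\paragraph{Walks and runs.}
A \emph{configuration} is a pair in $Q\times\NN$. A \emph{walk} is a sequence of configurations $(q_0,x_0),\dots,(q_r,x_r)$ such that $(q_{i-1},x_i-x_{i-1},q_i)\in\Delta$ for all $i$. A \emph{run} is a walk in which each $x_i$ satisfies $\tau(q_i)$. Thus walks keep the counter nonnegative but may fail tests. We apply notions for paths to walks as well. A \emph{factor} is a contiguous part of a walk. A walk is \emph{closed} if its first and last configurations coincide.

Two walks are \emph{equivalent} if they have the same first configuration, the same last configuration, and the same flow. A run is \emph{irreducible} if no run equivalent to it visits a configuration twice. Irreducibility passes to factors and to equivalent runs. Every shortest run between two configurations is irreducible.

Reversing all transitions and negating their updates reverses all walks and runs. We refer to this symmetry as \emph{reversal}.

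\paragraph{Schemes.}
A \emph{line} is a power $\gamma^e$ of a simple cycle $\gamma$, with $e\ge1$. A \emph{scheme} for a path is a factorisation into \emph{blocks}, each of which is a single transition or a line. Its \emph{size} is the number of blocks. Paths will usually come with a scheme, and we then speak of the size and the lines of the path. To cut a scheme inside a line, we write the affected copy of the cycle as single transitions. This adds at most $n+1$ blocks.

A scheme is \emph{reduced} if any $n$ consecutive blocks include a line. Any $n$ consecutive transitions contain a simple cycle as a factor. Hence a smallest scheme for a path is reduced, provided that self-loops are counted as lines.

We use the following Carath\'eodory bound several times.

\begin{lemma}[Eisenbrand and Shmonin~\cite{ES06}]\label{lem:es}
Let $V$ be a set of nonzero vectors in $\{0,\dots,B\}^m$. If $|V|>2m\log_2(4mB)$, then $V$ has two disjoint nonempty subsets with equal sums. Consequently, every $\NN$-combination of vectors of $V$ is an $\NN$-combination of at most $2m\log_2(4mB)$ of them.
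\end{lemma}

Flows of simple cycles have $B=1$. For this case we put $M=\lfloor 2m\log_2(4m)\rfloor$.

\section{Moving Cycles}\label{sec:moving}

In this section we ignore the tests and recall how to simplify a walk. The conclusion is essentially known (compare~\cite{HKOW09,BCG26}), but we will need the individual steps.

A cycle $\gamma$ is \emph{rising} if $\eff(\gamma)>0$ and $\drop(\gamma)=0$. It is \emph{falling} if $\eff(\gamma)<0$ and $\drop(\gamma)=-\eff(\gamma)$. So a rising cycle is lowest at its start and a falling cycle is lowest at its end. If a cycle is rotated to begin just after a prefix of least effect, then it becomes rising, falling, or of zero effect and zero drop.

For every simple cycle $\gamma$ we fix such a rotation $\hat\gamma$, making the same choice for all rotations of $\gamma$. If $\hat\gamma$ is a $q$-cycle, then the \emph{type} of $\gamma$, and of the lines $\gamma^e$, is $(q,+)$, $(q,-)$, or $(q,0)$, according to the sign of $\eff(\gamma)$.

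\begin{observation}\label{obs:move}
Delete from a walk a factor $\gamma$ of type $(q,+)$ or $(q,0)$, and insert $\hat\gamma$ at an earlier visit to $q$. The configurations in between are raised by $\eff(\gamma)$, so the result is an equivalent walk. The same holds for type $(q,-)$ and a later visit to $q$, with a raise of $-\eff(\gamma)$.
\end{observation}

\paragraph{Gathering.}
Suppose that some lines of a walk are selected, all of type $(q,+)$ or all of type $(q,0)$. Write the first copy of the cycle in the first selected line as single transitions. This creates a block boundary at state $q$, called the \emph{site}, which precedes all remaining selected copies. We use two kinds of steps.
\begin{itemize}
\item A \emph{move} deletes one selected copy of a cycle $\gamma$ and inserts $\hat\gamma$ at the site. The inserted copies stay selected and form the \emph{pile}. Moving a copy that is already in the pile brings it to the front, so moves can put the pile in any order.
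\item An \emph{exchange} applies when the pile begins with $Y\,Y'$, where $Y$ and $Y'$ are sequences of cycles with the same total flow. It replaces this prefix by $Y'\,Y'$.
\end{itemize}
First move all selected copies to the pile. If the pile has more than $M$ distinct cycles, take disjoint sets $Y,Y'$ of them from Lemma~\ref{lem:es}. Reorder and exchange repeatedly until some cycle of $Y$ disappears. Continue until at most $M$ distinct cycles remain, and then sort the pile.

This procedure is called \emph{gathering}. It yields an equivalent walk in which the selected lines are replaced by at most $n$ single transitions and at most $M$ lines. For type $(q,-)$, gathering is defined by reversal. Put
\[
  K=3n^2(M+n+1).
\]

\begin{lemma}\label{lem:gather}
A walk with a reduced scheme of size at least $K$ is equivalent to a walk of smaller size, each line of which iterates a rotation of the cycle of an original line. Hence every walk is equivalent to a walk of size less than $K$.
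\end{lemma}
\begin{proof}
There are at least $3n(M+n+1)$ lines and at most $3n$ types. Select $M+n+1$ lines of one type and gather them.
\end{proof}

\section{Getting Past Disequality Tests}\label{sec:dodge}

\emph{From here until Section~\ref{sec:equality}, the automaton has no equality tests.} Let $F$ be the set of configurations forbidden by the disequality tests, so that $|F|\le n$.

We state three lemmas and explain their roles. Their full proofs are in Appendix~\ref{app:dodge}. Put
\[
  b=5n,\qquad D=b(b+1)^2,\qquad E=b(2D+b+3).
\]

\subsection{Rich Types and Poor Lines}

\begin{definition}
Let $H\subseteq\Delta$. The type $(q,+)$ is \emph{$H$-rich} if the rising $q$-cycles over $H$ of length at most $2n$ have more than $b^2$ distinct effects. For $(q,-)$ we use falling cycles instead. The type $(q,0)$ is never $H$-rich.

A line is \emph{$H$-poor} if it uses only transitions of $H$ and its type is not $H$-rich. A path with a scheme is \emph{$H$-full} if the set of transitions it uses is exactly $H$ and none of its lines is $H$-poor.
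\end{definition}

The gathering of poor lines can be obstructed at only a few configurations, and an irreducible run visits each of these at most once. This gives the first lemma.

\begin{lemma}[Few poor lines]\label{lem:poor}
There is a number $X$, polynomially bounded in $n$ and $m$, with the following property. Let $\rho$ be an irreducible run whose scheme has the least size among all schemes of equivalent runs. Then, for every $H\subseteq\Delta$, at most $X$ lines of $\rho$ are $H$-poor.
\end{lemma}

\subsection{Templates}

A long line may meet $F$ from exponentially many starting values. Interleaving it with a few copies of a second cycle reduces this number to a polynomial.

Let $\gamma$ be a rising or falling simple $q$-cycle. A \emph{partner} for $\gamma$ is a $q$-cycle $\sigma$ of length at most $2n$, rising if $\gamma$ is rising and falling otherwise, such that
\[
  \eff(\sigma)/\eff(\gamma)\notin\{c/d : c,d\in\{1,\dots,b\}\}.
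\]
If the type of a simple cycle $\gamma$ is $H$-rich, then $\hat\gamma$ has a partner over $H$, because at most $b^2$ effects are excluded.

A \emph{bundle} is a multiset consisting of $e\geq1$ copies of such a cycle $\gamma$ and $D$ copies of one partner. A \emph{template} is a nonempty sequence of \emph{items} with matching end states, each item being a single transition or a bundle. Its \emph{size} is the number of items. An \emph{instance} of a template is a path obtained by choosing an order for the cycles in each bundle. Whatever the order, the lowest value within an item is attained at one of its ends. So all instances have the same flow, effect, and drop, and we attribute these to the template.

\begin{lemma}[Dodging]\label{lem:dodge}
Let $\Theta$ be a template of size $r$ that starts at state $q$. There is a set of at most $Er$ \emph{exceptional} configurations such that, from every other configuration $(q,x)$ with $x\ge\drop(\Theta)$, some instance of $\Theta$ is a run.
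\end{lemma}

Since we must preserve flows, the partners have to come from somewhere. The third lemma extracts them from a supply of zero-effect cycles, and uses up the whole supply. For $c\ge1$, put
\[
  N(c)=2nD(2c+M)+1,\qquad L(c)=2c(n+1)+M+nc\,N(c).
\]

\begin{lemma}[Building templates]\label{lem:build}
Let $H\subseteq\Delta$ contain a cycle of nonzero effect. Let $\pi_1,\pi_2,z_1,\dots,z_{N(c)}$ be $H$-full paths of size at most $c$. Suppose that $\pi_1\pi_2$ is a path and that each $z_i$ is a cycle of effect zero. Then there are templates $\Theta_1,\Theta_2$ over $H$, of total size at most $L(c)$, such that $\Theta_i$ has the same first and last states as $\pi_i$, and
\begin{enumerate}
\item $\flow(\Theta_1\Theta_2)=\flow(\pi_1\pi_2)+\sum_i\flow(z_i)$;
\item $\drop(\Theta_1\Theta_2)\le\drop(\pi_1\pi_2)$;
\item $\eff(\Theta_1)>\eff(\pi_1)$.
\end{enumerate}
\end{lemma}

\section{Rearranging Irreducible Runs}\label{sec:irreducible}

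\begin{theorem}\label{thm:irreducible}
There is a polynomial $T=T(n,m)$ such that, in every OCA with equality and disequality tests, every irreducible run is equivalent to a run of size at most $T$.
\end{theorem}

The plan is as follows. If a run of least size is large, then in many places an attempt to simplify it leads through the same forbidden configuration. Between two such places lies a cycle of effect zero. We cut these cycles out, which leaves some passages through the forbidden configuration. Part of the removed material is used to repair the passages. The rest is assembled into a closed run and inserted elsewhere, which contradicts irreducibility.

We need the following constants. Each is defined from earlier ones, and all are polynomially bounded in $n$ and $m$.
\begin{align*}
c_1&=2(m+1)(2n+1)K, & N_1&=N(c_1)+2,\\
P&=E\,L(c_1), & w&=2m(P+1)N_1,\\
\ell&=n^2m(w+4)(2n+1)K, & c_2&=4m\ell,\\
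N_2&=N(c_2)+2, & G&=2m\bigl(P^2+n(P+1)\bigr),\\
s&=2m(2G+1)N_2+E\,L(c_2)+1, & s'&=(4m+1)(2X+2ms)+1.
\end{align*}
Let $T_0=n^2s'(\ell+1)$. Fix an irreducible run $\rho$ with a reduced scheme of least size among all schemes of equivalent runs. \emph{Suppose, for a contradiction, that this size is at least $T_0$.}

\subsection{Finding Cycles of Effect Zero}

Choose $n^2s'$ factors of $\rho$, each consisting of $\ell$ blocks, with at least one block between any two. We call them \emph{stretches}. Since $\rho$ is irreducible, no configuration occurs in two stretches. Divide each stretch into $n^2m(w+4)$ \emph{cells}, and each cell into $2n+1$ \emph{windows} of $K$ blocks.

\paragraph{Shadows.}
By Lemma~\ref{lem:gather}, each window is equivalent to a walk of smaller size, which we call its \emph{shadow}. By the minimality of $\rho$, the shadow is not a run. Mark one of its visits to $F$ and cut its scheme there. The shadow now has size at most $2K$. Hence substituting shadows for some windows at most doubles the size of a cell or stretch. Moreover, every line obtained in this way has the same type and the same set of transitions as some line of the original stretch.

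\paragraph{The loop of a cell.}
In each cell $C$, choose three windows whose shadows have the same marked configuration $f\in F$. We call them the \emph{left}, \emph{middle}, and \emph{right} windows of $C$. Substitute shadows for the left and right windows. The factor between their marked visits is a closed walk from $f$ to $f$, the \emph{loop} $\lambda(C)$. It has size at most $2(2n+1)K$ and contains the whole middle window.

Let $p$ be a state at which $\lambda(C)$ attains its least counter value. The \emph{label} of $C$ is $(f,p)$. The cell $C$ itself visits $p$, because every transition of $\lambda(C)$ occurs in $C$.

\paragraph{Decomposing a stretch.}
There are at most $n^2$ labels. So in a stretch $I$ we can select $m(w+4)$ cells with a common label $(f,p)$, which we take as the label of $I$. While some transition occurs in the loops of at least one but fewer than $w+4$ selected cells, deselect those cells. Each transition causes this at most once, so at most $m(w+3)$ cells are lost.

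Let $C_1,\dots,C_u$ be the remaining cells, in order, and let $A(I)$ be the set of transitions in their loops. Then $u\ge w+4$. We call $\lambda(C_3),\dots,\lambda(C_{u-2})$ the \emph{inner loops} of $I$. Every transition of $A(I)$ occurs in at least $w$ inner loops.

Fix a visit to $p$ in $C_1$ and a visit to $p$ in $C_u$. The factor of $\rho$ between them is the \emph{body} of $I$. In the body, substitute shadows for the middle windows of $C_2$ and $C_{u-1}$, and for the left and right windows of $C_3,\dots,C_{u-2}$. We obtain a walk, equivalent to the body, of the form
\begin{equation}\label{eq:body}
  \eta\;\alpha\;\Lambda\;\beta\;\zeta .
\end{equation}
Its parts are as follows.
\begin{itemize}
\item The walk $\alpha$ is the shadow of the middle window of $C_2$, up to its marked visit. The walk $\beta$ is the shadow of the middle window of $C_{u-1}$, from its marked visit on. Both have size at most $2K$ and use only transitions of $A(I)$.
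\item The walk $\Lambda=\Lambda(I)$ is closed, from $f$ to $f$, and has size at most $2\ell$. It contains the inner loops as disjoint factors.
\item The runs $\eta$ and $\zeta$ are unchanged factors of $I$.
\end{itemize}
Let $B(I)$ be the set of transitions of $\Lambda(I)$. Then $A(I)\subseteq B(I)$.

\subsection{Selecting Stretches}

\begin{claim}\label{clm:family}
There is a nonempty family $\mathcal I$ of stretches with a common label such that the sets $H_1=\bigcup_{I\in\mathcal I}A(I)$ and $H_2=\bigcup_{I\in\mathcal I}B(I)$ satisfy:
\begin{enumerate}
\item no member of $\mathcal I$ has an $H_1$-poor or $H_2$-poor line;
\item each transition of $H_1$ lies in $A(I)$ for at least $s$ members $I$;
\item each transition of $H_2$ lies in $B(I)$ for at least $s$ members $I$.
\end{enumerate}
\end{claim}
\begin{proof}
Start with $s'$ stretches with a common label and proceed in rounds. In each round, compute $H_1$ and $H_2$ for the current family. Discard all members that violate~(1). Also discard all members $I$ for which $A(I)$ contains a transition violating~(2), or $B(I)$ contains a transition violating~(3). By Lemma~\ref{lem:poor}, a round discards at most $2X+2ms$ members.

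A round in which (2) or (3) is violated shrinks $H_1$ or $H_2$. If a round shrinks neither set, then (1) holds after it, so the next round either discards nothing or shrinks a set. The sets shrink at most $2m$ times. Hence at most $4m+1$ rounds discard anything, and fewer than $s'$ members are discarded in all.
\end{proof}

Fix this family and its label $(f,p)$. The set $H_1$, and therefore $H_2$, contains a cycle of nonzero effect. Indeed, every middle window contains a line, and an irreducible run has no line of effect zero.

\paragraph{Teams.}
A \emph{team} consists of $k=|H_1|+|H_2|\le2m$ distinct members of $\mathcal I$: a stretch $I_t$ with $t\in A(I_t)$ for each $t\in H_1$, and a stretch $J_t$ with $t\in B(J_t)$ for each $t\in H_2$. Since $s>2m(2G+1)N_2$, we can greedily form $(2G+1)N_2$ disjoint teams.

Consider one team. From each $\Lambda(I_t)$, remove $k(P+1)N_1\le w$ inner loops that contain $t$. Concatenating one removed loop for each $t\in H_1$ gives a \emph{tour}. In this way the removed loops form $k(P+1)N_1$ tours. Each tour is an $H_1$-full closed walk from $f$ to $f$, has size at most $2m(2n+1)K$, and attains its least value at state $p$. Group the tours into $k$ \emph{kits}. Each kit consists of $P+1$ \emph{packs}, numbered $0,\dots,P$, of $N_1$ tours each.

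Concatenate what is left of the walks $\Lambda(I)$ over all members $I$ of the team. The result is a closed walk from $f$ to $f$ of size at most $c_2$, the \emph{remainder} of the team. It is $H_2$-full, because nothing was removed from the walks $\Lambda(J_t)$. By construction,
\begin{equation}\label{eq:team}
  \sum_{I\text{ in the team}}\flow(\Lambda(I))
  =\flow(\text{remainder})+\sum_{\text{kits}}\flow(\text{kit}),
\end{equation}
where the flow of a kit is the total flow of its tours.

\subsection{Repairing a Stretch}

A kit can take the place of $\Lambda(I)$ in almost any stretch $I$. The exceptions depend only on the kit.

\begin{claim}\label{clm:repair}
With every kit one can associate at most $P^2+n(P+1)$ \emph{spoiled} configurations so that the following holds. If $I\in\mathcal I$ contains none of them, then there is a run with the same first and last configurations as the body of $I$ and with flow
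\[
  \flow(\text{body of }I)-\flow(\Lambda(I))+\flow(\text{kit}).
\]
\end{claim}
\begin{proof}
For $i=1,\dots,P$, rotate two tours of pack $i$ into $p$-cycles of drop zero. They have size at most $c_1$. Apply Lemma~\ref{lem:build} with these as $\pi_1,\pi_2$ and the other tours of the pack as the supply. We obtain templates $U_i,V_i$ from $p$ to $p$ such that $U_iV_i$ has effect zero and drop zero, and $\eff(U_i)>0$. Put
\[
  \Omega=U_1\cdots U_P\,V_P\cdots V_1,
  \qquad h_j=\eff(U_1)+\dots+\eff(U_j)\quad(0\le j\le P).
\]
The template $\Omega$ has effect zero, drop zero, and size at most $P\,L(c_1)$. Also $0=h_0<h_1<\dots<h_P$. Call $(r,x)$ spoiled if it is exceptional for $\Omega$, or if $(r,x+h_j)\in F$ for some $j$. There are at most $P^2+n(P+1)$ such configurations.

Now let $I$ contain no spoiled configuration. Let its body lead from $(p,x)$ to $(p,y)$, and consider the decomposition~\eqref{eq:body}. Take two tours $\theta,\theta'$ of pack $0$. Apply Lemma~\ref{lem:build} to $\pi_1=\alpha\theta$ and $\pi_2=\theta'\beta$, with the other tours of pack $0$ as the supply. Both paths are $H_1$-full and have size at most $c_1$. The resulting template $\Theta=\Theta_1\Theta_2$ has the same effect as $\alpha\beta$, and at most $E\,L(c_1)=P$ exceptional configurations.

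Let $(r,z)$ be the first configuration of $\alpha$. Since $\alpha\theta\theta'\beta$ is a walk, $z\ge\drop(\Theta)$. Among the $P+1$ configurations $(r,z+h_j)$, choose one that is not exceptional for $\Theta$. For this $j$, concatenate the following five runs.
\begin{enumerate}
\item From an instance of $\Omega$ that is a run from $(p,x)$, take the part corresponding to $U_1\cdots U_j$. It ends at $(p,x+h_j)$.
\item Take $\eta$ with all counter values raised by $h_j$.
\item Take an instance of $\Theta$ that is a run from $(r,z+h_j)$.
\item Take $\zeta$ with all counter values raised by $h_j$. It ends at $(p,y+h_j)$.
\item From an instance of $\Omega$ that is a run from $(p,y)$, take the part after $U_1\cdots U_j$. It leads from $(p,y+h_j)$ to $(p,y)$.
\end{enumerate}
Parts 1, 3, and 5 exist by Lemma~\ref{lem:dodge}. Parts 2 and 4 avoid $F$ because no configuration of $I$ is spoiled. The total flow is that of $\eta\alpha\beta\zeta$ plus that of the kit.
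\end{proof}

\subsection{Creating a Repeated Configuration}

Two distinct teams \emph{conflict} if a kit of one spoils a configuration in a member of the other. The kits of a team spoil at most $G$ configurations in total, and each configuration belongs to at most one team. So every subgraph of the conflict graph has average degree at most $2G$, and the graph is $(2G+1)$-colourable. We can therefore choose $N_2\geq2$ teams with no conflicts between them.

Arrange these teams in a cycle, and give the $k$ kits of each team to the $k$ members of the next one. Replace the body of each member by the run from Claim~\ref{clm:repair}. This gives a run $\rho'$ with the same first and last configurations as $\rho$. By~\eqref{eq:team}, the difference $\flow(\rho)-\flow(\rho')$ is the total flow of the $N_2$ remainders.

Apply Lemma~\ref{lem:build} to $H_2$, with two remainders as $\pi_1,\pi_2$ and the others as the supply. We get a template of size at most $L(c_2)$ and flow $\flow(\rho)-\flow(\rho')$, whose instances are cycles of effect zero. Rotate its sequence of items to start at an item boundary of least value. The resulting template $\Theta^*$ has drop zero.

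The first state $r$ of $\Theta^*$ is incident with a transition of $H_2$. By Claim~\ref{clm:family}, at least $s$ stretches visit $r$. At most $2mN_2$ of them have been modified, and at most $E\,L(c_2)$ contain a configuration exceptional for $\Theta^*$. By the choice of $s$, some unmodified stretch visits a configuration $(r,x)$ that is not exceptional. By Lemma~\ref{lem:dodge}, an instance of $\Theta^*$ is a nonempty closed run from $(r,x)$.

Insert this closed run into $\rho'$. The result is a run that is equivalent to $\rho$ and visits $(r,x)$ twice. This contradiction shows that $\rho$ has size less than $T_0$.

\subsection{Restoring Equality Tests}\label{sec:equality}

An irreducible run visits each state with an equality test at most once. Remove the at most $2n$ transitions adjacent to these visits. At most $n+1$ nonempty factors remain. Neither they nor any walks equivalent to them visit a state with an equality test. So they are irreducible runs of the automaton with its equality tests erased, and each is equivalent to a run of size less than $T_0$. Any polynomial $T\ge(n+1)T_0+2n$ therefore satisfies Theorem~\ref{thm:irreducible}.\qed

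\section{Describing All Runs}\label{sec:all}

We now allow both kinds of tests and drop the assumption of irreducibility. Example~\eqref{eq:saw} shows that a second level of iteration is then necessary.

\subsection{Two Levels of Iteration}

\begin{theorem}\label{thm:nested}
Every nonempty run $\rho$ is equivalent to a run
\[
  \rho_0\,\lambda_1^{k_1}\,\rho_1\cdots\lambda_r^{k_r}\,\rho_r,
  \qquad r\le 2m\log_2(4m\,\len(\rho)),
\]
in which the $\lambda_i$ are closed runs and all $\rho_i$ and $\lambda_i$ have size at most $T+1$.
\end{theorem}
\begin{proof}
Consider pairs $(\mu,\mathcal L)$ of total flow $\flow(\rho)$, of the following form. The run $\mu$ has the same first and last configurations as $\rho$. The multiset $\mathcal L$ consists of nonempty closed runs of size at most $T+1$, each starting at a configuration of $\mu$. One such pair is $(\rho,\varnothing)$. Choose a pair with $\len(\mu)$ least.

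By Lemma~\ref{lem:es}, we may assume that $\mathcal L$ has $r\le2m\log_2(4m\,\len(\rho))$ distinct members. Cut $\mu$ at one visit to the starting configuration of each, obtaining $\rho_0,\dots,\rho_r$. By Theorem~\ref{thm:irreducible}, it suffices to show that every $\rho_i$ is irreducible.

Suppose that $\rho_i$ is not. Among all nonempty closed factors of runs equivalent to $\rho_i$, take a shortest one, $\lambda$. Without its last transition, $\lambda$ is irreducible, since otherwise there would be a shorter choice. By Theorem~\ref{thm:irreducible}, we may assume that $\lambda$ has size at most $T+1$. Replace $\rho_i$ by the equivalent run containing $\lambda$, delete $\lambda$ from it, and add $\lambda$ to $\mathcal L$. The new $\mu$ is shorter and still visits all the starting configurations, a contradiction.
\end{proof}

\begin{corollary}\label{cor:exact}
Given an OCA with tests, two configurations, and $\mathbf v\in\NN^\Delta$, all in binary, deciding whether some run between these configurations has flow $\mathbf v$ is in $\NP$.
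\end{corollary}
\begin{proof}
Guess the expression of Theorem~\ref{thm:nested}, with exponents in binary. Since $\lambda_i$ is closed, only one copy of it needs checking. Along a line, the counter values at a fixed position of the cycle form an arithmetic progression. So nonnegativity, the tests, and the flow can all be checked in polynomial time.
\end{proof}

\subsection{The Formula and Its Consequences}

Corollary~\ref{cor:exact} handles flows of polynomial bit length. Theorem~\ref{thm:main} concerns flows of any magnitude.

\begin{proof}[Proof sketch for Theorem~\ref{thm:main}]
Above the largest test constant, Lemma~\ref{lem:gather} and integer programming apply. Below it there are only exponentially many configurations. Together with Corollary~\ref{cor:exact}, this expresses the set of flows as a union of linear sets, each with a certificate of polynomial size. The formula guesses the bits of a certificate and asserts membership in its linear set. The full proof is in Appendix~\ref{app:all}.
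\end{proof}

\begin{corollary}\label{cor:np}
Reachability in OCA with equality and disequality tests is $\NP$-complete. It remains so if the input also contains any combination of:
\begin{enumerate}
\item an existential Presburger constraint on the first value, the last value, and the flow of the run;
\item any number of integer counters, with binary updates and given initial and final values;
\item any number of nonnegative counters, with binary updates, comparisons ($<$, $=$, $>$) against binary constants, and given initial and final values, each allowed to switch between increasing and decreasing at most $r$ times, where $r$ is given in unary.
\end{enumerate}
\end{corollary}
\begin{proof}
Hardness holds already without tests~\cite{HKOW09}. Satisfiability of existential Presburger formulas is in $\NP$~\cite{BT76}, and the change of any additional counter is linear in the flow. This settles (1) and~(2).

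For (3), we argue as in~\cite{HL11}. A run splits into polynomially many segments, separated by single transitions, within which each of these counters is monotone and each comparison has a constant outcome. Guess the separating transitions, the directions, and the outcomes. For each segment, apply Theorem~\ref{thm:main} to the transitions compatible with the guess. By monotonicity, it suffices to check nonnegativity and the guessed outcomes at both ends of the segment. These are linear constraints.
\end{proof}

The bound $T$ does not depend on the numbers in the automaton. This lets us encode several counters in one.

\begin{corollary}\label{cor:dim}
Consider automata with a counter vector $\mathbf x$ ranging over $\ZZ^d$ or over $\NN\times\ZZ^{d-1}$, updates in $\ZZ^d$, and tests $\mathbf x=\mathbf k$ and $\mathbf x\neq\mathbf k$ with $\mathbf k$ in the same range as $\mathbf x$. Reachability is $\NP$-complete, where $d$ is part of the input and numbers are in binary. This remains true if entries of the test vectors may be existentially quantified parameters.
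\end{corollary}

The proof is in Appendix~\ref{app:all}. For $d=1$, the problem with parameters was shown to be decidable in~\cite{LMOPW18}, and to be in $\NP$ for unary updates in~\cite{BQS19}.

\begin{remark}\label{rem:limits}
Three natural extensions of Theorem~\ref{thm:main} fail. Unless $\NP=\PSPACE$, one can allow neither tests $x\le k$~\cite{FJ15} nor a second unrestricted nonnegative counter~\cite{BEF21}. Also, the test constants cannot be made free variables of the formula. Consider a gadget that counts up by $1$ from a test $x=0$ to a test $x=z$, and then back down to $0$. Traversing it $y$ times takes $yz$ increments, and multiplication is not Presburger definable.
\end{remark}

\section{Conclusions}

The Parikh image of a one-counter automaton with equality and disequality tests has an existential Presburger definition of polynomial size, even though the tests can dictate the order of transitions. This determines the complexity of reachability in the model, and of its extensions with integer and reversal-bounded counters.

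The polynomial $T$ produced by our proof has a large degree, and we have not tried to reduce it. Its true order of growth is open. A formula fit for use with a solver would need a much smaller bound and a more direct construction. We also do not know whether Theorem~\ref{thm:irreducible} holds for a counter that wraps around modulo a number given in binary. The proof of Lemma~\ref{lem:dodge} relies on a line passing each forbidden value only once.

\appendix

\section{Details for Section~\ref{sec:dodge}}\label{app:dodge}

\subsection{Proof of Lemma~\ref{lem:poor}}

The run $\rho$ has no line of effect zero, and there are $2n$ other types. By reversal, it suffices to bound the number of $H$-poor lines of one type $(q,+)$ that is not $H$-rich. Let $\Gamma$ be the set of cycles $\hat\gamma$ over $H$ of this type. Call $\gamma^e$ a \emph{$\Gamma$-line} if $\hat\gamma\in\Gamma$. Let $\rho$ have size $c$, and let $\nu$ be its number of $\Gamma$-lines. Put $R=b^2$.

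\paragraph{There are few obstructions.}
The cycles of $\Gamma$ have at most $R$ distinct effects. Fix one such effect $a$ and a state $r\ne q$. Suppose that $\Gamma$ contains cycles $u_1v_1,\dots,u_lv_l$ of effect $a$, where each $u_i$ ends at $r$ and $\eff(u_1)<\dots<\eff(u_l)$. Then the cycles $u_iv_1$ are rising, have length at most $2n$, and have distinct effects. Hence $l\le R$.

It follows that the prefixes of cycles of $\Gamma$ that end at $r$ have at most $R^2$ distinct effects. This also holds for $r=q$, where there are at most $R+1$. Let $S$ consist of
\begin{itemize}
\item the configurations $(q,x)$ from which some cycle of $\Gamma$ meets $F$, and
\item the configurations $(r,x)$ with $(r,x+\eff(\gamma))\in F$ for some $\gamma\in\Gamma$.
\end{itemize}
Then $|S|\le 2nR^2$. Consider a move, in the sense of Section~\ref{sec:moving}, of a cycle $\gamma$ with $\hat\gamma\in\Gamma$. If it is applied to a run that avoids $S$, then the result is a run. The first item takes care of the inserted cycle, and the second of the raised configurations.

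\paragraph{An extremal run.}
Among all runs equivalent to $\rho$, with all their schemes, choose $\rho'$ minimising
\[
  \Phi=(\text{number of blocks that are not $\Gamma$-lines})-6n\cdot(\text{number of visits to }S).
\]
By irreducibility, each of these runs has at most $|S|$ visits to $S$. Comparing with $\rho$, we see that $\rho'$ has at most $c-\nu+6n|S|$ blocks that are not $\Gamma$-lines.

Let $\sigma$ be a maximal factor of $\rho'$ that avoids $S$. Cut the scheme at both ends of $\sigma$. If $\sigma$ has $\Gamma$-lines, select them all and create the site for gathering. These steps add at most $3n+2\le5n$ blocks that are not $\Gamma$-lines. Moves and exchanges add none. So if a sequence of moves and exchanges turns $\sigma$ into a run, then that run avoids $S$, since otherwise substituting it for $\sigma$ would decrease $\Phi$.

We claim that every such sequence does produce a run. For a move, this follows from the property of $S$ noted above. For an exchange, consider the two orders $Y\,Y'\cdots$ and $Y'\,Y\cdots$ of the pile. Both can be obtained by moves, so both give runs. In $Y'\,Y'\cdots$, the first $Y'$ has the same configurations as in the second order. Everything after it has the same configurations as in the first order, because $\eff(Y)=\eff(Y')$. So the exchange gives a run too.

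\paragraph{Counting.}
We can thus gather in each of the at most $|S|+1$ maximal factors that avoid $S$. At most $2|S|$ transitions lie outside these factors. We obtain a run equivalent to $\rho$, of size at most
\[
  c-\nu+6n|S|+(|S|+1)(5n+M)+2|S|.
\]
By the minimality of $\rho$, this is at least $c$. Hence $\nu\le(6n+2)|S|+(|S|+1)(5n+M)$, which is polynomially bounded in $n$ and $m$.\qed

\subsection{Proof of Lemma~\ref{lem:dodge}}

The condition $x\ge\drop(\Theta)$ keeps the counter nonnegative in every instance. The value at the start of an item is $x$ plus a constant that does not depend on the instance. So it suffices to show that each item can be ordered to avoid $F$ from all but at most $E$ starting values. For a single transition, at most two values fail.

Consider a bundle with $e$ copies of $\gamma$ and $D$ copies of $\sigma$, started at value $x$. Write $a=\eff(\gamma)$ and $a'=\eff(\sigma)$. Let $a'/a=c/d$ with $c,d$ positive and coprime. Then $\max(c,d)>b$. Let $Z$ be the set of integers from which $\gamma$ or $\sigma$ meets $F$. Each state has at most one test, so $|Z|\le(n+1)+(2n+1)\le b$.

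Give the point $(i,j)\in\ZZ^2$, in column $i$ and row $j$, the \emph{value} $x+ia+ja'$. Call the point \emph{blocked} if its value is in $Z$. It suffices to find a lattice path from $(0,0)$ to $(e,D)$ through unblocked points, with steps $(1,0)$ for $\gamma$ and $(0,1)$ for $\sigma$.

Declare $x$ exceptional if one of the points $(0,j)$ or $(e,j)$ with $0\le j\le D$, or $(i,0)$ with $0\le i\le b$, is blocked. This excludes at most $b(2D+b+3)=E$ values. Assume that $x$ is not exceptional. It is then enough to reach column $e$ at height at most $D$. Note that if $(i,j)$ and $(i',j')$ have the same value, then $c$ divides $i-i'$ and $d$ divides $j-j'$.

\emph{Case $d>b$.} Each element of $Z$ occurs in at most one of the rows $0,\dots,b$. So one of these rows has no blocked point. Go up column $0$ to that row and follow it to column $e$.

\emph{Case $d\le b<c$.} Now $|a'|>|a|$, and among any $b+1$ consecutive columns there is one with no blocked point. Call $(i,j)$ \emph{clear} if none of $(i,j),\dots,(i+b,j)$ is blocked. The origin is clear. The points that are not clear take at most $b(b+1)$ distinct values.

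Suppose that we are at a clear point $(i,j)$ with $i\le e$. If row $j$ is unblocked from there to column $e$, follow it. Otherwise let $(i',j)$ be the next blocked point, so that $i+b<i'\le e$. Among the columns $i'-b-1,\dots,i'-1$, choose one with no blocked point. Follow the row to that column and go up. After $b+1$ steps up, the value has passed that of $(i',j)$, because $|a'|>|a|$. After at most $b(b+1)$ further steps, we are at a clear point again.

Values are strictly monotone along the lattice path, so each such detour passes a new element of $Z$. Hence there are at most $b$ detours, each with at most $(b+1)^2$ steps up. We reach column $e$ at height at most $D$.\qed

\subsection{Proof of Lemma~\ref{lem:build}}

\paragraph{Sorting the lines.}
Rewrite each line $\gamma^e$ of $\pi_1$ and $\pi_2$ as $u\,\hat\gamma^{e-1}\,v$, where $\gamma=uv$ and $\hat\gamma=vu$. Write $u$ and $v$ as single transitions, and omit the line if $e=1$. In each of the two paths, the single transitions now cover $H$. So each path has a block boundary at every state incident with $H$.

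Move the falling lines of $\pi_1$ to suitable boundaries of $\pi_2$, and the rising lines of $\pi_2$ to suitable boundaries of $\pi_1$. By Observation~\ref{obs:move}, the drop of $\pi_1\pi_2$ does not increase. The effect of $\pi_1$ does not decrease. The two paths now have at most $2c(n+1)$ blocks in total, of which at most $2c$ are lines.

\paragraph{Decomposing the supply.}
In each $z_i$, replace every line $\gamma^e$ by a single copy of $\gamma$. Let $\mathbf y$ be the total flow of the resulting cycles. Then $\mathbf y(t)\ge N(c)$ for every $t\in H$, and the entries of $\mathbf y$ sum to at most $nc\,N(c)$. The removed copies are simple cycles of $H$-rich types. By Lemma~\ref{lem:es}, their total flow equals that of at most $M$ lines $\hat\gamma^e$ of $H$-rich types, which we call \emph{new} lines.

For each of the at most $2c+M$ old and new lines, choose a partner over $H$. Form a bundle from the line and $D$ copies of the partner, and subtract the flow of these $D$ copies from $\mathbf y$. Also set aside one simple cycle of nonzero effect over $H$, and subtract its flow. Each entry of $\mathbf y$ decreases by at most $2nD(2c+M)+1=N(c)$. So what remains is nonnegative, and at every state its inflow equals its outflow. It is therefore a sum of flows of simple cycles. We call these cycles, and the one set aside, \emph{spare}.

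\paragraph{Assembling the templates.}
Replace each old line by its bundle. Insert the bundles of the new rising lines into $\pi_1$, and those of the new falling lines into $\pi_2$. For each spare cycle $\gamma$, insert $\hat\gamma$, written as single transitions, into $\pi_1$ if $\eff(\gamma)\ge0$ and into $\pi_2$ otherwise. All insertions take place at block boundaries of the sorted paths. Let $\Theta_1$ and $\Theta_2$ be the results. Their total size is at most $L(c)$, and property~(1) holds.

The added cycles have total effect zero, and all those of positive effect precede all those of negative effect. So at each end of a bundle or spare cycle, and at each old block boundary, the total effect added so far is nonnegative. A bundle or spare cycle in $\Theta_1$ is lowest at its start, and one in $\Theta_2$ is lowest at its end. This proves~(2). Finally, some added cycle has nonzero effect, so the total effect added to $\pi_1$ is positive. This proves~(3).\qed

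\section{Details for Section~\ref{sec:all}}\label{app:all}

\subsection{Proof of Theorem~\ref{thm:main}}

Add a new initial state with a self-loop $+1$ and a zero-update transition to $q$. Add a new final state with a self-loop $-1$ and a zero-update transition from $q'$. In a run between the new states that starts and ends with value $0$, the two self-loops are used $x$ and $y$ times. So it suffices to define the set $\mathcal F$ of flows of runs between two given configurations with value $0$. Call a number or vector \emph{small} if its bit length is bounded by a suitable polynomial in the size of the input.

We use the following standard fact~\cite{Pot91}. Every solution $\mathbf e\in\NN^r$ of an integer system $C\mathbf e\ge\mathbf c$ is the sum of one solution in $\NN^r$ and finitely many solutions in $\NN^r$ of $C\mathbf e\ge\mathbf 0$, all of bit length polynomial in the size of the system.

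Fix a run $\rho$ between the two configurations. We construct a linear set that contains $\flow(\rho)$, lies in $\mathcal F$, and has a short certificate.

\paragraph{High counter values.}
Let $g$ be the largest test constant, or $0$ if there are no tests. An \emph{excursion} is a maximal factor of $\rho$ with all values above $g$. Its first and last values are small, and it visits no state with an equality test. Apply Lemma~\ref{lem:gather} to the excursion with $g+1$ subtracted from all its values. This shows that we may assume every excursion to have size less than $K$.

Fix an excursion and treat the exponents of its lines as unknowns. Require that each exponent is at least $1$, that the total effect is unchanged, and that all values exceed $g$. Within a line, the last condition only needs checking on the first and last copies of the cycle. These requirements form a linear system of polynomial size. Every solution gives a run between the same two configurations.

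Decompose the actual exponents into a small solution and small homogeneous solutions. We call the flow contributed by such a homogeneous solution a \emph{pump} of the excursion. Any $\NN$-combination of its pumps can be added to the small solution.

Replace each excursion by the run given by its small solution, obtaining a run $\rho'$. Then $\flow(\rho)-\flow(\rho')$ is a sum of pumps. By Lemma~\ref{lem:es}, it is an $\NN$-combination of polynomially many of them. For each of these, mark one excursion of $\rho'$ to which it belongs.

\paragraph{Low counter values.}
All values in $\rho'$ are small, so the number $W$ of distinct configurations in $\rho'$ is small. Deleting the marked excursions splits $\rho'$ into polynomially many factors. Cut each factor at its first visit to each configuration. Within each resulting part, repeatedly delete a shortest nonempty closed factor. Every deleted closed run has length at most $W$. What is left of the factor has length at most $W^2$ and visits the same configurations as before.

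Let $\rho''$ be the shortened run, with the marked excursions in place. Its length is small. By Lemma~\ref{lem:es}, the total flow of the deleted closed runs is an $\NN$-combination of the flows of polynomially many of them. Each of these starts at a configuration that $\rho''$ visits outside the interiors of the marked excursions.

Let $\mathbf p_0=\flow(\rho'')$. Let $\mathbf p_1,\dots,\mathbf p_r$ be the chosen pumps and the flows of the chosen closed runs. Then
\begin{equation}\label{eq:linear}
  \flow(\rho)\in\mathbf p_0+\NN\mathbf p_1+\dots+\NN\mathbf p_r\subseteq\mathcal F .
\end{equation}
All the $\mathbf p_j$ are small. After padding with zero vectors, $r$ is a fixed polynomial in the size of the input.

\paragraph{Certificates.}
Cut $\rho''$ at the ends of the marked excursions and at a starting point of each chosen closed run. A \emph{certificate} for $(\mathbf p_0,\dots,\mathbf p_r)$ lists:
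\begin{itemize}
\item the configurations at the cuts;
\item for each marked excursion, its scheme, its small solution, and the chosen homogeneous solutions;
\item for each other piece and each chosen closed run, its flow and a witness as in Corollary~\ref{cor:exact}.
\end{itemize}
The verifier checks the witnesses and the linear systems. It also checks that the excursions avoid states with equality tests, that all pieces and closed runs fit the listed configurations, and that the $\mathbf p_j$ are the resulting flows. This takes polynomial time. Every accepted certificate guarantees the inclusion in~\eqref{eq:linear}. Hence $\mathcal F$ is the union of the linear sets given by the tuples that have a certificate.

\paragraph{The formula.}
By the Cook--Levin construction, we can compute in polynomial time a Boolean formula, with existentially quantified auxiliary variables, stating that the bits $p_{j,t,i}$ of the entries $\mathbf p_j(t)$ describe a tuple that has a certificate. Represent Boolean variables by integers in $\{0,1\}$. Introduce variables $k_1,\dots,k_r\in\NN$, put $k_0=1$, and introduce variables $u_{j,t,i}$. Add, for all $j$, $t$, and $i$, the constraints
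\[
  (p_{j,t,i}=0\wedge u_{j,t,i}=0)\ \vee\ (p_{j,t,i}=1\wedge u_{j,t,i}=k_j),
\]
and, for all $t$, the equation $\mathbf v(t)=\sum_{j,i}2^i\,u_{j,t,i}$. Together they say that $\mathbf v=\mathbf p_0+\sum_{j\ge1}k_j\mathbf p_j$. Quantifying all variables other than $\mathbf v$ existentially gives a formula for $\mathcal F$.\qed

\subsection{Proof of Corollary~\ref{cor:dim}}

Hardness follows from subset sum, already for $d=1$ and no tests. For the upper bound, we may assume that the range is $\NN\times\ZZ^{d-1}$, by adding an unused first counter if necessary.

Fix parameter values for which the target is reachable, and a shortest run $\rho$ to it. No reordering of $\rho$ that is a run repeats a configuration. Choose an even number $B$ such that $B/2$ exceeds the absolute value of every entry of every update, of every test vector, and of every vector obtained from the initial one by at most $\len(\rho)$ updates. On vectors whose entries have absolute value below $B/2$, the affine map
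\[
  \mathbf x\ \longmapsto\ x_1B^{d-1}+\sum_{i=2}^d(x_i+B/2)\,B^{d-i}
\]
is injective, and its value is nonnegative exactly when $x_1\geq0$. Apply this map to the tests and configurations, and its linear part to the updates. We obtain an OCA with the same graph, in which the same reorderings of $\rho$ are runs. By Theorem~\ref{thm:irreducible}, we may assume that $\rho$ has size at most $T(n,m)$. None of its lines has effect zero.

The algorithm guesses the blocks of $\rho$ in the original automaton, leaving the exponents and parameters as unknowns. At a fixed position of the cycle of a line $\gamma^e$, the counter vectors are $\mathbf u+i\mathbf a$ for $0\le i<e$. Here $\mathbf a\ne\mathbf 0$ is a known vector and $\mathbf u$ is affine in the unknowns. Nonnegativity and equality tests only need checking at $i=0$ and $i=e-1$.

For a test $\mathbf x\ne\mathbf k$, choose $j$ with $a_j\ne0$. Require integers $i$ and $z$ such that
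\[
  k_j-u_j=i\,a_j+z,\qquad 0\le z<|a_j|,\qquad
  \bigl(i<0\ \vee\ i\ge e\ \vee\ \mathbf u+i\mathbf a\ne\mathbf k\bigr).
\]
The first two conditions determine the only index $i$ at which the test could fail, and the third says that it does not fail there. Single transitions and the target give further linear conditions. The result is an existential Presburger formula of polynomial size, whose satisfiability is decidable in $\NP$.\qed

\end{document}
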